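\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}
\newtheorem{maincor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{eg}{Example}[section]
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sing}{sing}
\newcommand{\En}{\mathcal E}
\newcommand{\Hm}{\mathcal H}
\newcommand{\Uc}{\mathcal U}

\begin{document}

\title{\textbf{Smooth approximation of minimal hypersurfaces with non--minimizing symmetric singularities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study boundaries that have least area among those whose two sides are exchanged by a finite group of isometries, in closed manifolds of dimension $3$ to $7$. Their singularities need not be isolated, and they minimize on neither side. We prove that every such boundary is a multiplicity--1 limit of smooth embedded hypersurfaces that are minimal for conformal metrics converging smoothly to the given one. For cones, the metric can be kept fixed on a ball around the vertex. This holds always in the sphere and in hyperbolic space, and in Euclidean space when the density is less than $2$. In this way we smooth orthogonal triple points of minimal surfaces, and cones in $\mathbb R^4$ over surfaces of arbitrarily large genus. The proof needs no smooth model of the singularity.
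\end{abstract}

\section{Introduction}

Smooth minimal hypersurfaces of bounded area can converge to a singular limit in every dimension $n\geq2$. The converse problem is less understood. Given a singular minimal hypersurface, can one recover smooth ones by slightly changing its boundary or the ambient metric?

The known general answers concern hypersurfaces that minimize. Hardt and Simon \cite{HS} smoothed isolated singularities of area minimizers by moving the boundary, and Smale \cite{Smale} did so in closed $8$--manifolds by changing the metric. Arbitrary singular sets of minimizers can now be removed in ambient dimensions up to $11$ \cite{CMS,CMSW}. Liu \cite{Liu} showed that, for isolated singularities, it is enough to minimize on one side. Bellettini and Leskas \cite{BL} treated minimizing CMC hypersurfaces, and Leskas \cite{Les} has recently treated CMC hypersurfaces that minimize on one side.

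A stationary boundary that minimizes on one side is stable, and it is smooth if $n\leq6$; see \cite[Section 2.2]{Les} and \cite{Wic}. So these results say nothing about any singularity in ambient dimension at most $7$. Such singularities can be approximated by strictly mean convex hypersurfaces \cite{Wang,BZ}. The approximations by minimal hypersurfaces that we know of are tied to an explicit model. This is either a solution of an ODE, for cones over homogeneous links \cite{Ale}, or a Scherk--type surface, for surfaces that cross along a curve \cite{Law,Kap,Ket}. Here we smooth a class of singularities for which no model is available in advance.

\medskip
We fix some terminology. Let $(M^{n+1},g)$ be a closed connected Riemannian manifold. A \emph{signed group} is a finite group $G$ of isometries together with a surjective homomorphism $\sigma:G\to\{\pm1\}$. We write $G_0=\ker\sigma$. A set $E\subset M$ is \emph{equivariant} if, up to null sets, $\gamma E=E$ when $\sigma(\gamma)=1$ and $\gamma E=M\setminus E$ when $\sigma(\gamma)=-1$. An \emph{equivariant minimizer} is a set of least perimeter among all equivariant sets.

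\begin{thm}\label{thm1}
Let $2\leq n\leq6$ and let $A\subset M$ be an equivariant minimizer for a signed group, with boundary $\Sigma$. Then there are a smooth $G$--invariant function $f\geq0$ vanishing on $\Sigma$, positive numbers $t_j\to0$, and $G_0$--invariant open sets $A_j$ with the following properties.
\begin{enumerate}
\item[(i)] $\partial A_j$ is a smooth closed embedded minimal hypersurface of $(M,(1+t_jf)g)$.
\item[(ii)] $\chi_{A_j}\to\chi_A$ in $L^1$. Moreover, $\partial A_j\to\Sigma$ as varifolds with multiplicity--1, in the Hausdorff distance, and smoothly away from $\sing\Sigma$.
\end{enumerate}
\end{thm}

No assumption is made on the singular set or on the tangent cones. The singularities are often forced by the symmetry. Indeed, suppose that $\sigma$ is non--trivial on the stabilizer $G_x$ of a point $x$. Then $x\in\Sigma$, and if $x$ is regular, the normal satisfies $d\gamma(\nu)=\sigma(\gamma)\nu$ for all $\gamma\in G_x$. When no such unit vector exists, $x$ is singular for every invariant metric. In Theorem \ref{thm1} the metrics stay invariant, and it is the hypersurfaces that break the symmetry. For a generic invariant metric no perturbation is needed; see Corollary \ref{generic}.

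For cones we obtain a local statement in a fixed metric, of the same form as those of \cite{HS,BL,Les}.

\begin{thm}\label{thm2}
Let $2\leq n\leq6$ and let $\Omega\subset S^n$ be an equivariant minimizer for a signed group $G\subset O(n+1)$, with boundary $\Gamma$. Let $B_R$ be a geodesic ball in $S^{n+1}$ (with $R<\pi$), in $\mathbb H^{n+1}$ or in $\mathbb R^{n+1}$, and let $A$ be the cone over $\Omega$ with vertex at its center. In the Euclidean case assume that
\[\Hm^{n-1}(\Gamma)<2\,\Hm^{n-1}(S^{n-1}).\]
Then there are open sets $A_j$ such that $\partial A_j\cap B_R$ is a smooth, properly embedded minimal hypersurface, and $A_j\to A$ in $B_R$ in the sense of Theorem \ref{thm1}(ii).
\end{thm}

Examples \ref{mirrors} and \ref{genus} then give the following.

\begin{maincor}\label{cor3}
(i) In a ball of $S^{n+1}$ or $\mathbb H^{n+1}$ as above, the union of the mirrors of any finite reflection group fixing the center is a multiplicity--1 limit of smooth embedded minimal hypersurfaces. For $n=2$ this includes three mutually orthogonal totally geodesic discs through a point.

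(ii) There are smooth embedded minimal surfaces in $S^3$ of arbitrarily large genus whose cones are multiplicity--1 limits of smooth embedded minimal hypersurfaces of $B_1\subset\mathbb R^4$.
\end{maincor}

The method has limits. It needs a symmetry that exchanges the two sides, which excludes non--zero constant mean curvature. It does not remove minimizing singularities, so it leaves generic regularity in dimensions $12$ and higher open. It also does not answer the following.

\medskip\noindent
\textit{Question:} Is every regular minimal hypercone in $\mathbb R^4$ a multiplicity--1 limit of smooth minimal hypersurfaces?

\medskip
We prove both theorems by min--max for the Allen--Cahn energy. On $G_0$--invariant functions the signed group induces an involution, whose fixed points are the equivariant functions. We take the min--max over $K$--spheres that are symmetric under this involution. The Borsuk--Ulam theorem shows that the resulting values approach the area of $\Sigma$ as $K\to\infty$. For each fixed $K$ the critical points have bounded index, so their limit interface is smooth. Finally, the values barely change when the metric is enlarged away from $\Sigma$. Differentiating with respect to the enlargement shows that the interfaces concentrate on $\Sigma$.

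Several of these ideas are borrowed. Critical values that accumulate at the level of a symmetric critical point go back to Clark \cite{Clark}. The Allen--Cahn min--max is due to Guaraco \cite{Gua} and Gaspar--Guaraco \cite{GG}. Differentiating a monotone min--max value is Struwe's trick \cite{Struwe}, and derivatives of widths were used to locate minimal hypersurfaces by Marques--Neves--Song \cite{MNS} and Song--Zhou \cite{SZ}. To our knowledge, using these tools to approximate a prescribed singular hypersurface is new.

\section{Equivariant minimization problems}

\noindent
This section collects the results that we quote, and the properties of equivariant minimizers that we need.

\medskip\noindent
\textbf{2.1 Preliminaries.} For a set $E$ of finite perimeter we write $\mu_E=\Hm^n\llcorner\partial^*E$, we denote by $V_E$ the associated multiplicity--1 varifold, and we put $u_E=\chi_E-\chi_{M\setminus E}$. The boundary of $E$ means $\spt\mu_E$. We refer to \cite{Maggi,Simon} for these notions, for the monotonicity formula and for Allard's compactness and regularity theorems.

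A function $u$ is equivariant if $u\circ\gamma=\sigma(\gamma)u$ for all $\gamma\in G$. Thus $E$ is equivariant exactly when $u_E$ is. The union of the $G_0$--translates of a Dirichlet fundamental domain of $G$ is an equivariant set of finite perimeter. By compactness, equivariant minimizers exist.

Let $W$ be a smooth even function with $W(s)=\frac14(1-s^2)^2$ for $|s|\leq2$. We require that $W'>0$ on $(1,\infty)$, that $W''$ is bounded, and that $W$ grows quadratically. With $c_0=\int_{-1}^1\sqrt{2W}$, the Allen--Cahn energy is
\[\En_\epsilon(u)=\frac1{c_0}\int_M\frac\epsilon2|\nabla u|^2+\frac{W(u)}\epsilon .\]
It is a coercive $C^2$ functional on $H^1(M)$. Its gradient is an isomorphism plus a compact map, so it satisfies the Palais--Smale condition and its Hessians are Fredholm. Its critical points are smooth and satisfy $|u|\leq1$.

Suppose that $\epsilon_j\to0$ and $\sup_j\En_{\epsilon_j}(u_j)<\infty$, and that the energy measures of the $u_j$ converge weakly to a measure $\mu$. We use the following facts.
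\begin{enumerate}
\item[(F1)] A subsequence of $u_j$ converges in $L^1$ to some $u_E$, and $\mu_E\leq\mu$ \cite{Mod}.
\item[(F2)] If the $u_j$ are critical points, then $\mu=\|V\|$ for a stationary integral varifold $V$; see \cite{HT} and, for manifolds, \cite{Gua}.
\item[(F3)] If in addition $2\leq n\leq6$ and the $u_j$ are stable in an open set $O$, then $\spt V\cap O$ is a smooth embedded stable minimal hypersurface; see \cite{Ton,TW} and, for manifolds, \cite{Gua}.
\item[(F4)] Let $2\leq n\leq6$. A stationary integral $n$--varifold in a ball of $M$, whose regular part is stable and whose singular set is $\Hm^{n-1}$--null, has no singular points \cite[Theorem 18.1]{Wic}.
\end{enumerate}

\noindent
\textbf{2.2 Equivariant minimizers and their properties.} The next lemma holds in every dimension $n\geq1$.

\begin{lem}\label{basic}
Let $A$ be an equivariant minimizer with boundary $\Sigma$.
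\begin{enumerate}
\item[(i)] $V_A$ is stationary and $\Hm^n(\sing\Sigma)=0$.
\item[(ii)] $G$ permutes the components of $M\setminus\Sigma$ transitively.
\item[(iii)] Let $d$ be the signed distance to $\Sigma$, positive in $A$, and let $q(s)=\tanh(s/\sqrt2)$. Let $\omega$ be a smooth positive function with $\omega=1$ on $\Sigma$. Then the functions $q(d/\epsilon)$ are equivariant, and their energies in the metric $\omega g$ satisfy
\[\limsup_{\epsilon\to0}\En_\epsilon(q(d/\epsilon))\leq\Per(A).\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) The varifold $V_A$ is $G$--invariant, so $\delta V_A(Y)$ does not change when the vector field $Y$ is replaced by its average over $G$. The flow of the averaged field preserves equivariance, hence $\delta V_A=0$. By monotonicity, $\mu_A(B_s(x))\geq cs^n$ for $x\in\Sigma$ and small $s$. It follows that $\Hm^n(\Sigma\setminus\partial^*A)=0$. The density equals $1$ almost everywhere on $\Sigma$, and Allard's theorem applies at those points. From now on we take $A$ to be open, a union of components of $M\setminus\Sigma$.

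(ii) Let $O$ be the union of the $G$--translates of one component. Since $\partial O\subset\Sigma$, the set $O$ has finite perimeter and $\partial^*O\subset\partial^*A$ up to a null set. The symmetric difference $A\Delta O$ is equivariant, and its perimeter is $\Per(A)-\Per(O)$. Thus $\Per(O)=0$. Since $M$ is connected, $O$ has full measure.

(iii) The lower density bound and a covering argument give
\[|B_s(F)|\leq Cs\,\mu_A(B_s(F))\qquad\text{for }F\subset\Sigma.\]
Apply this to a small neighborhood of the compact null set $\sing\Sigma$, and use the smoothness of the rest of $\Sigma$. We get $|B_s(\Sigma)|\leq Cs$ for all $s$, and $\limsup_{s\to0}|B_s(\Sigma)|/(2s)\leq\Per(A)$. Since $q'^2=2W(q)$ and $|\nabla d|\leq1$, in the metric $g$ we have
\[c_0\En_\epsilon(q(d/\epsilon))\leq\frac1\epsilon\int_Mq'(d/\epsilon)^2=\int_0^\infty\frac{|B_{\epsilon s}(\Sigma)|}{\epsilon}\,\big(-(q'^2)'(s)\big)\,ds.\]
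The upper limit of the right side is at most $\Per(A)\int_{\mathbb R}q'^2=c_0\Per(A)$. The energy outside any neighborhood of $\Sigma$ tends to zero, so the factor $\omega$ does not affect this bound.
\end{proof}

By a triple junction we mean three half--hyperplanes of multiplicity--1 that meet at equal angles.

\begin{lem}\label{triple}
Let $V_j$ be integral varifolds in a Euclidean ball, stationary for metrics that converge smoothly to the Euclidean one. Assume that each $V_j$ is of the form $V_{E_j}$, or is supported on a smooth properly embedded hypersurface. Then $V_j$ cannot converge to a triple junction whose edge meets the ball. Nor can an iterated tangent cone of a limit of the $V_j$ be a triple junction.
\end{lem}

\begin{proof}
Suppose that the limit is a triple junction, and take a small circle around its edge. By Allard's theorem, for large $j$ the support of $V_j$ crosses this circle transversely in exactly three points. In either case the support divides the ball into two phases that alternate across each regular sheet. So the number of crossings is even, a contradiction. The last statement follows by rescaling and taking a diagonal sequence.
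\end{proof}

\begin{eg}\label{mirrors}
Let $G\subset O(n+1)$ be a non--trivial finite reflection group and $\sigma=\det$. An equivariant subset of $S^n$ has density $\frac12$ at every point of every mirror. So its perimeter is at least the total area of the mirrors. Equality holds for the union of the even chambers, which is therefore an equivariant minimizer.
\end{eg}

\begin{eg}\label{genus}
Let $m\geq2$. Let $G$ consist of the isometries of $S^3\subset\mathbb C^2$ given by
\[(z,w)\mapsto(az,bw),\qquad(z,w)\mapsto(a\bar z,b\bar w),\qquad a^m=b^2=1,\]
with $\sigma=-1$ on those of the second kind. This is the group used by Lawson \cite{Law} to construct $\xi_{m-1,1}$. We claim that the boundary $\Gamma$ of an equivariant minimizer is a smooth connected surface, with area less than $8\pi$ and genus at least $m-1$.

The set $\{\operatorname{Im}w^2>0\}$ is equivariant and has perimeter $8\pi$. A point $(z_0,0)$ with $z_0^{2m}\neq1$ has stabilizer $(z,w)\mapsto(z,\pm w)$. Along a short arc of $\{w=0\}$ through such a point, add the region $\{|\operatorname{Re}w|+|\operatorname{Im}w|<\delta\}$ to the set. In each cross--section this replaces length $4\delta$ by $2\sqrt2\,\delta$, and the two ends cost $O(\delta^2)$. Making the corresponding change at all translates of the arc, we obtain an equivariant set with smaller perimeter. Hence $\Hm^2(\Gamma)<8\pi$.

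By monotonicity, all densities of $\Gamma$ are less than $2$. The link of a tangent cone is a geodesic network, and its vertices could only be triple points. Lemma \ref{triple} excludes these. So each tangent cone is a plane of multiplicity--1, and $\Gamma$ is smooth. It is connected, since each component has area at least $4\pi$.

The surface contains the fixed circles $\{z\in\sqrt a\,\mathbb R,\ w\in\sqrt b\,\mathbb R\}$ of the maps of the second kind. These circles span $\mathbb R^4$, so $\Gamma$ is not a great sphere and its Hopf differential is not identically zero. Through each of the four points $(0,\pm1)$, $(0,\pm i)$ pass $m$ of the circles, in distinct directions. They are asymptotic curves of $\Gamma$. At a zero of order $k\geq0$ of the Hopf differential there are only $k+2$ possible directions for such curves, so $k\geq m-2$ at the four points. Counting zeros gives $4\,\mathrm{genus}(\Gamma)-4\geq4(m-2)$, which proves the claim.
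\end{eg}

\noindent
\textbf{2.3 Solutions of bounded invariant index.} Let $X$ be the space of $G_0$--invariant functions in $H^1(M)$. By averaging, a critical point of $\En_\epsilon|_X$ is a critical point of $\En_\epsilon$. We call its Morse index in $X$ the \emph{invariant index}. The following lemma adapts an argument of Guaraco \cite{Gua}.

\begin{lem}\label{regularity}
Let $2\leq n\leq6$. In (F2), assume that the $u_j$ lie in $X$ and have invariant index at most $K$. Then $\spt V$ is a smooth closed embedded minimal hypersurface.
\end{lem}

\begin{proof}
Suppose that $u_j$ is unstable in a $G_0$--invariant open set $O$. Averaging a non--negative first Dirichlet eigenfunction of the linearized operator over $G_0$ gives an invariant negative direction in $H^1_0(O)$. Hence $u_j$ is stable in at least one of any $K+1$ disjoint invariant open sets.

Fix $p\in M$, and let $O(s,r)$ be the union of the $G_0$--translates of $B_r(p)\setminus\overline B_s(p)$. For small radii, these sets are disjoint when the intervals $(s,r)$ are disjoint. We claim that there is a small $r>0$ such that, for every $s\in(0,r)$, infinitely many $u_j$ are stable in $O(s,r)$. Otherwise we could successively choose $r_0>r_1>\dots>r_{K+1}$ such that all but finitely many $u_j$ are unstable in each $O(r_{i+1},r_i)$. This contradicts the previous paragraph.

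By (F3), $\spt V$ is smooth and stable in every annulus $B_r(p)\setminus\overline B_s(p)$, and so in $B_r(p)\setminus\{p\}$. By (F4), $p$ is not a singular point.
\end{proof}

\section{Min--max below the equivariant minimum}

\noindent
Throughout this section $2\leq n\leq6$, $A$ is an equivariant minimizer with boundary $\Sigma$, and $P=\Per(A)$. We fix $\tau\in G\setminus G_0$. We also fix a smooth $G$--invariant function $f\geq0$, not identically zero, whose zero set $Z$ contains $\Sigma$. Since $\tau$ exchanges the two sides of $\Sigma$, the set $A\setminus Z$ is not empty. Let $U\subset A$ be one of its components.

\begin{Prop}\label{main}
There are positive numbers $t_j\to0$, integral varifolds $V_j$ and $G_0$--invariant sets $E_j$ with the following properties.
\begin{enumerate}
\item[(a)] In the metric $(1+t_jf)g$, the varifold $V_j$ is stationary, has mass at most $P$, and satisfies $\mu_{E_j}\leq\|V_j\|$. Its support is a smooth closed embedded hypersurface.
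\item[(b)] $V_j\to V$ and $\chi_{E_j}\to\chi_E$ in $L^1$. Here $V$ is a stationary integral varifold in $(M,g)$, and
\[\|V\|(M)=P,\qquad\spt V\subset Z,\qquad\mu_E\leq\|V\|.\]
\item[(c)] $u_E=u_A$ almost everywhere on $\bigcup_{\gamma\in G}\gamma U$.
\end{enumerate}
\end{Prop}

We first set up the min--max problem. To keep track of the two phases, we make a small ball very expensive to cut. Take a closed geodesic ball $D\subset U$ and a smooth $G$--invariant function $f_1\geq0$ with $f_1=1$ on $D$ and $\spt f_1\cap Z=\emptyset$. By the relative isoperimetric inequality, there is $L>0$ such that any set bisecting the volume of $D$ has perimeter greater than $P+1$ in the interior of $D$, measured in the metric $(1+L)g$. For $t\in[0,1]$ put
\[\omega_t=1+Lf_1+tf,\qquad g_t=\omega_tg.\]
The Allen--Cahn energy of $g_t$ is
\[\En_{\epsilon,t}(u)=\frac1{c_0}\int_M\Big(\frac\epsilon2|\nabla u|_g^2\,\omega_t^{\frac{n-1}2}+\frac{W(u)}\epsilon\,\omega_t^{\frac{n+1}2}\Big)dv_g.\]
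Let $\mu_{\epsilon,t}(u)$ be the corresponding energy measure. Since $n\geq2$, there are constants $c_1,C_1>0$, independent of $\epsilon,t,u$, such that
\begin{equation}\label{dt}
c_1\int f\,d\mu_{\epsilon,t}(u)\leq\partial_t\En_{\epsilon,t}(u)\leq C_1\En_{\epsilon,t}(u).
\end{equation}

The map $Tu=-u\circ\tau$ is a linear involution of $X$ that preserves $\En_{\epsilon,t}$. Its fixed points are the equivariant functions. We work in the open $T$--invariant set
\[\Uc=\Big\{u\in X:\int_Du\,dv_g>0,\ \int_DTu\,dv_g>0\Big\}.\]
By (F1) and the choice of $L$, for small $\epsilon$ no function with $\En_{\epsilon,0}(u)\leq P+1$ has $\int_Du\,dv_g=0$. Therefore
\begin{equation}\label{sep}
\partial\Uc\cap\{\En_{\epsilon,t}\leq P+1\}=\emptyset\qquad\text{for all }t\in[0,1].
\end{equation}
So the sublevel sets of $\En_{\epsilon,t}$ in $\Uc$, at levels up to $P+1$, are closed in $X$.

For an integer $K\geq1$ define
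\[m_\epsilon(t)=\inf\{\En_{\epsilon,t}(u):u\in\Uc,\ Tu=u\},\qquad c_{K,\epsilon}(t)=\inf_\Phi\max_{s\in S^K}\En_{\epsilon,t}(\Phi(s)).\]
Here $\Phi$ ranges over the continuous maps $S^K\to\Uc$ with $\Phi(-s)=T\Phi(s)$. Constant maps to fixed points of $T$ are allowed. Together with Lemma \ref{basic}(iii), this gives
\begin{equation}\label{upper}
c_{K,\epsilon}(t)\leq m_\epsilon(t)\leq m_\epsilon(1),\qquad\limsup_{\epsilon\to0}m_\epsilon(1)\leq P.
\end{equation}
From now on $\epsilon$ is so small that \eqref{sep} holds and $m_\epsilon(1)<P+1$. By \eqref{dt}, the function $c_{K,\epsilon}$ is non--decreasing and Lipschitz in $t$.

\begin{lem}\label{lower}
There are numbers $P_K\leq P$ with $P_K\to P$ and $\liminf_{\epsilon\to0}c_{K,\epsilon}(0)\geq P_K$.
\end{lem}

\begin{proof}
Let $\phi_1,\phi_2,\dots$ be dense in the space of continuous $G$--invariant functions. Let $P_K$ be the infimum of the $g$--perimeter over the $G_0$--invariant sets $F$ with
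\[\int u_F\phi_i\,dv_g=0\qquad(1\leq i\leq K).\]
The set $A$ is admissible, so $P_K\leq P$.

We have $\int(Tu)\phi_i=-\int u\phi_i$. So for every admissible $\Phi$, the map
\[S^K\to\mathbb R^K,\qquad s\mapsto\Big(\int\Phi(s)\phi_i\,dv_g\Big)_{1\leq i\leq K}\]
is odd. By the Borsuk--Ulam theorem it has a zero. Apply (F1) to these zeros, for nearly optimal maps $\Phi$, and use $g_0\geq g$. This gives the lower bound.

Now let $K\to\infty$. A subsequence of nearly optimal sets for $P_K$ converges to a $G_0$--invariant set $F$ with $\Per(F)\leq\lim P_K$. The function $u_F$ is orthogonal to all $G$--invariant functions. Hence its average over $G$, which is $\frac12(u_F+u_F\circ\tau)$, vanishes. So $F$ is equivariant and $\Per(F)\geq P$.
\end{proof}

\begin{lem}\label{critical}
For every $t\in[0,1]$, the functional $\En_{\epsilon,t}$ has a critical point in $\Uc$ with energy $c_{K,\epsilon}(t)$ and invariant index at most $K$.
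\end{lem}

\begin{proof}
We drop the subscripts and write $\En$, $c$ and $m$. Let $X^\pm$ be the eigenspaces of $T$ for the eigenvalues $\pm1$.

Suppose first that $c=m$. By the direct method and \eqref{sep}, $m$ is attained at some $u\in\Uc\cap X^+$. By averaging, $u$ is a critical point. The Hessian at $u$ is $T$--invariant, so it splits along $X^+\oplus X^-$, and it is non--negative on $X^+$. If the invariant index exceeded $K$, there would be a negative subspace of $X^-$ of dimension $K+1$. Identify its unit sphere with $S^K$. For small $\rho>0$, the map $\Phi(s)=u+\rho s$ would be admissible with $\max\En\circ\Phi<m$. This contradicts $c=m$.

Suppose now that $c<m$. Then $T$ acts freely on $\{u\in\Uc:\En(u)<m\}$, and the quotient is a Hilbert manifold on which the sublevel sets below $m$ are complete. The conclusion is the standard index estimate for a $K$--dimensional min--max family \cite{LS}, \cite[Chapter 10]{Gho}. We recall the argument.

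Assume that every critical point at level $c$ has index greater than $K$. By the Palais--Smale condition, the same is true at all levels in $[c-2\eta,c+2\eta]$, for some $\eta>0$ with $c+2\eta<m$. The perturbation of Marino and Prodi \cite{MP} gives a functional $\tilde\En$ on the quotient that is arbitrarily $C^2$--close to $\En$ and satisfies the Palais--Smale condition. Its critical points with values in $[c-\eta,c+\eta]$ are non--degenerate, of index greater than $K$. Adjusting $\eta$, we may assume that $c\pm\eta$ are regular values. Up to homotopy, $\{\tilde\En\leq c+\eta\}$ is then obtained from $\{\tilde\En\leq c-\eta\}$ by attaching cells of dimension greater than $K$.

A nearly optimal $\Phi$ descends to a map from $\mathbb{RP}^K$ into $\{\tilde\En\leq c+\eta\}$. By cellular approximation, this map is homotopic to one into $\{\tilde\En\leq c-\eta\}$. Lifting the homotopy, we obtain an admissible map on which $\En<c$. This is a contradiction.
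\end{proof}

\begin{lem}\label{derivative}
Suppose that $c_{K,\epsilon}$ is differentiable at $t\in(0,1)$. Then the critical point $u$ in Lemma \ref{critical} can be chosen so that
\[c_1\int f\,d\mu_{\epsilon,t}(u)\leq c'_{K,\epsilon}(t).\]
\end{lem}

\begin{proof}
Keep $K$ and $\epsilon$ fixed and drop them from the notation. Take $t_i\to t$ with $t_i\neq t$, and let $u_i$ be given by Lemma \ref{critical} at $t_i$. Since $|u_i|\leq1$, elliptic estimates show that a subsequence converges smoothly to a critical point $u$ of $\En_t$ with energy $c(t)$. It lies in $\Uc$ by \eqref{sep}. Its invariant index is at most $K$, because the index is lower semi--continuous.

As $u_i$ is critical for $\En_{t_i}$, the $L^2$--gradient of $\En_t$ at $u_i$ has norm $O(|t_i-t|)$. The potential $W$ is analytic on $(-2,2)$. So the \L ojasiewicz--Simon inequality \cite[Theorem 3]{Loj} holds near $u$: for some $\theta>0$ and all $v$ close to $u$ in $C^{2,\alpha}$,
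\[|\En_t(v)-\En_t(u)|\leq C\|\operatorname{grad}\En_t(v)\|_{L^2}^{1+\theta}.\]
Thus $\En_t(u_i)-\En_t(u)=o(|t_i-t|)$, and
\begin{align*}
c(t_i)-c(t)&=\big[\En_{t_i}(u_i)-\En_t(u_i)\big]+\big[\En_t(u_i)-\En_t(u)\big]\\
&=(t_i-t)\,\partial_t\En_t(u)+o(|t_i-t|).
\end{align*}
Hence $c'(t)=\partial_t\En_t(u)$, and we conclude by \eqref{dt}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
\emph{Step 1: fixed $K$.} Put $\delta_K=P-P_K+1/K$, and take $K$ so large that $\delta_K<1$. Fix a sequence $\epsilon_i\to0$. By \eqref{upper}, Lemma \ref{lower} and Fatou's lemma,
\[\int_0^{\sqrt{\delta_K}}\liminf_ic'_{K,\epsilon_i}(t)\,dt\leq\liminf_i\big(c_{K,\epsilon_i}(1)-c_{K,\epsilon_i}(0)\big)\leq\delta_K.\]
So there is $t_K\in(0,\sqrt{\delta_K})$ at which all the functions $c_{K,\epsilon_i}$ are differentiable, and at which
\[\liminf_ic'_{K,\epsilon_i}(t_K)\leq2\sqrt{\delta_K}.\]

Along a subsequence realizing this lower limit, let $u_i$ be the critical points of Lemma \ref{derivative}. They all solve the Allen--Cahn equation in the one metric $g_{t_K}$. Facts (F1) and (F2) give a $G_0$--invariant set $E_K$ and a stationary integral varifold $V_K$ in this metric. They satisfy
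\begin{equation}\label{VK}
\mu_{E_K}\leq\|V_K\|,\qquad P_K\leq\|V_K\|(M)\leq P,\qquad c_1\int f\,d\|V_K\|\leq2\sqrt{\delta_K}.
\end{equation}
By Lemma \ref{regularity}, the support of $V_K$ is smooth and embedded. Since $u_i\in\Uc$, we also have
\begin{equation}\label{phase}
\int_Du_{E_K}\,dv_g\geq0\geq\int_{\tau D}u_{E_K}\,dv_g.
\end{equation}

\emph{Step 2: $K\to\infty$.} After passing to a subsequence, $V_K\to V$ and $\chi_{E_K}\to\chi_E$, where $V$ is integral and stationary for $g_0$. By \eqref{VK}, $V$ has mass $P$, is supported in $Z$, and satisfies $\mu_E\leq\|V\|$. Since $g_0=g$ near $Z$, this proves (b).

By monotonicity, $\spt V_K\to\spt V$ in the Hausdorff distance. So for large $K$, the support of $V_K$ is disjoint from $\spt f_1$. Near this support we have $g_{t_K}=(1+t_Kf)g$, which proves (a).

Finally, $u_E$ is locally constant on $M\setminus Z$. By \eqref{phase}, it equals $1$ on $U$ and $-1$ on $\tau U$. Both $u_E$ and $u_A$ are $G_0$--invariant and $G=G_0\cup G_0\tau$, so (c) follows.
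\end{proof}

\section{Smooth approximation}

\noindent
It remains to choose $f$ so that the limit in Proposition \ref{main} is the given hypersurface. The next lemma reduces this to identifying the phase $E$.

\begin{lem}\label{conclusion}
Suppose that $E=A$ in Proposition \ref{main}. Then, for large $j$, the sets $A_j=E_j$ have open representatives that satisfy (i) and (ii) of Theorem \ref{thm1}.
\end{lem}

\begin{proof}
We have $\mu_A\leq\|V\|$, and both measures have mass $P$. So $V=V_A$.

By the constancy theorem, $V_j$ is a sum of disjoint smooth closed minimal hypersurfaces with positive integer multiplicities. The function $u_{E_j}$ is locally constant off their union. Hence the boundary of $E_j$ is the union of some of them, and $V_j-V_{E_j}$ is a stationary integral varifold. Its mass is at most $P-\Per(E_j)$, and so tends to zero by lower semi--continuity of the perimeter. The monotonicity formula then gives $V_j=V_{E_j}$ for large $j$.

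Hausdorff convergence also follows from monotonicity. Smooth convergence away from $\sing\Sigma$ follows from Allard's theorem and elliptic regularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take a smooth function $f\geq0$ with zero set exactly $\Sigma$, and average it over $G$. Then $U$ is a component of $M\setminus\Sigma$. By Lemma \ref{basic}(ii), its translates cover $M\setminus\Sigma$. So Proposition \ref{main}(c) gives $E=A$, and Lemma \ref{conclusion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Write $|\Gamma|=\Hm^{n-1}(\Gamma)$.

\medskip\noindent
\emph{Step 1: a closed model.} Let $M$ be the sphere $S^{n+1}$ with a smooth metric
\[g=dr^2+\rho(r)^2g_{S^n},\qquad r\in[0,\ell].\]
In the spherical case we take $\rho=\sin r$. In the other two cases we take $\rho=r$, respectively $\rho=\sinh r$, on $[0,R+1]$. In the hyperbolic case we also require $\rho=1$ on an interval $I\subset(R+1,\ell)$, whose length will be chosen large in Step 2.

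The group $G$ acts on the factor $S^n$. Extend $A$ to $\{(r,\vartheta):\vartheta\in\Omega\}$, with boundary $\Sigma$. Almost every slice $F_r\subset S^n$ of an equivariant set $F\subset M$ is equivariant. Hence
\[\Per(F)\geq\int_0^\ell\rho^{n-1}\Per_{S^n}(F_r)\,dr\geq|\Gamma|\int_0^\ell\rho^{n-1}dr=\Per(A)=P.\]
So $A$ is an equivariant minimizer.

Apply Proposition \ref{main} with an invariant function $f$ whose zero set is $Z=\Sigma\cup\overline B_R$. The perturbed metrics then agree with $g$ in $B_R$. By Lemma \ref{basic}(ii), applied to $\Omega$, the translates of $U$ cover $M\setminus Z$. Therefore $E=A$ outside $\overline B_R$. In that region $V$ is supported in $\Sigma$ and $\|V\|\geq\mu_A$.

It is enough to prove that $V=V_A$. Indeed, $u_E$ is then constant on each component of $M\setminus\Sigma$, and each component meets $M\setminus\overline B_R$. So $E=A$, and Lemma \ref{conclusion} applies.

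\medskip\noindent
\emph{Step 2: the radial first variation.} For an $n$--plane $S$, let $b=|\nabla^\perp r|^2$ be the squared length of the component of $\nabla r$ normal to $S$. A direct computation gives
\begin{equation}\label{div}
\operatorname{div}_S(\xi(r)\partial_r)=\rho^{1-n}(\rho^{n-1}\xi)'+\Big(\frac{\rho'}\rho\xi-\xi'\Big)b.
\end{equation}
Outside $\overline B_R$ we have $b=0$ almost everywhere on $V$, because $V$ is supported in the cone $\Sigma$ there. Testing stationarity with $\xi\in C_c^1(R,\ell)$, we find that the image of $\|V\|$ under $r$ equals $a\rho^{n-1}dr$ on $(R,\ell)$, for a constant $a\geq|\Gamma|$.

Next take $\xi=\rho^{1-n}\int_0^r\rho^{n-1}$ on $[0,R]$, extended so as to vanish near $\ell$. We obtain
\[\|V\|(\overline B_R)+\int_{\overline B_R}\beta\,b\,d\|V\|=a\int_0^R\rho^{n-1}dr,\]
where
\[\beta(r)=\frac n{\rho(r)^n}\int_0^r\big(\rho'(r)-\rho'(s)\big)\rho(s)^{n-1}ds.\]
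For $0<r\leq R$, the function $\beta$ is negative in the spherical case, zero in the Euclidean case and positive in the hyperbolic case. Since $\|V\|(M)=P$, we conclude that
\begin{equation}\label{poho}
(a-|\Gamma|)\int_0^\ell\rho^{n-1}dr=\int_{\overline B_R}\beta\,b\,d\|V\|.
\end{equation}

We claim that $a=|\Gamma|$. When $\beta\leq0$, this follows at once from \eqref{poho}. In the hyperbolic case, the inequality $P\geq a\int_R^\ell\rho^{n-1}$ gives
\[(a-|\Gamma|)\,|I|\leq|\Gamma|\int_0^R\rho^{n-1}dr.\]
If $a>|\Gamma|$, then $V-V_A$ is a stationary integral varifold in the cylinder $I\times S^n$, with mass $a-|\Gamma|$ per unit length. By monotonicity, $a-|\Gamma|\geq c(n)>0$. This is impossible once $|I|$ is large, depending only on $n$, $R$ and $|\Gamma|$.

Thus $V=V_A$ outside $\overline B_R$, and the right side of \eqref{poho} vanishes.

\medskip\noindent
\emph{Step 3: the curved cases.} Here $\beta$ has a strict sign, so $b=0$ almost everywhere on $V$. Let $\phi$ be a smooth function on $S^n$ and let $\xi\in C_c^1(0,\ell)$. Since $\partial_r$ is tangent to $V$ and $\partial_r\phi=0$, formula \eqref{div} gives
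\[\int\phi(\vartheta)\,\rho^{1-n}(\rho^{n-1}\xi)'\,d\|V\|=0.\]
Hence $\|V\|$ is the product of $\rho^{n-1}dr$ with a measure on $S^n$. It agrees with $\mu_A$ for $r>R$, so $V=V_A$.

\medskip\noindent
\emph{Step 4: the Euclidean case.} Extend $V\llcorner B_{R+1}$ by the cone over $\Gamma$ to a stationary varifold in $\mathbb R^{n+1}$. Its density at infinity is less than $2$, by our assumption on $|\Gamma|$. So all its densities are less than $2$.

By Almgren's stratification \cite{White}, outside a set of dimension at most $n-2$, every point of $\spt V\cap B_{R+1}$ has a tangent cone that is invariant along an $(n-1)$--plane. Having density less than $2$, such a cone is a hyperplane of multiplicity--1 or a triple junction. Lemma \ref{triple}, applied to the $V_j$, excludes the junction. By Allard's theorem, the singular set $\mathcal S$ of $V$ in $B_{R+1}$ is therefore relatively closed and $\Hm^{n-1}$--null.

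Let $N$ be the part in $B_{R+1}\setminus\{0\}$ of the cone over a component of the regular set of $\Gamma$. Then $N\setminus\mathcal S$ is connected. Consider the set of its points near which $\spt V$ coincides with $N$. This set is open, and it contains the points with $r>R$. It is also relatively closed, because $N$ and the regular part of $V$ are real analytic. So it is all of $N\setminus\mathcal S$.

It follows that $\|V\|\geq\mu_A$ on $M$. The two measures have the same mass, so $V=V_A$.
\end{proof}

Corollary \ref{cor3} follows from Theorem \ref{thm2} and Examples \ref{mirrors} and \ref{genus}. We finish by removing the perturbation from Theorem \ref{thm1} for generic metrics.

\begin{cor}\label{generic}
Let $2\leq n\leq6$ and fix a signed group acting on $M$. For a residual set of smooth $G$--invariant metrics $g$, the boundary of every equivariant minimizer is a multiplicity--1 varifold limit of smooth closed embedded hypersurfaces that are minimal for $g$ itself.
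\end{cor}

\begin{proof}
Let $\mathbf d$ be a distance that induces varifold convergence. Let $\mathcal O_k$ be the set of invariant metrics that admit a non--degenerate closed embedded minimal hypersurface $N$ with $\mathbf d(|N|,V_A)<1/k$ for every equivariant minimizer $A$. It suffices to show that $\mathcal O_k$ is open and dense.

When metrics converge, their equivariant minimizers subconverge to an equivariant minimizer. The perimeters converge too, and hence so do the varifolds. Together with the implicit function theorem, this shows that $\mathcal O_k$ is open.

For density, apply Theorem \ref{thm1} to a given metric $g$, with $\{f=0\}=\Sigma$ as in its proof. Since $t_j>0$, every equivariant minimizer for $g_j=(1+t_jf)g$ has its boundary in $\Sigma$ and has perimeter $P$. So its varifold is $V_A$. Fix a large $j$, and put $N=\partial A_j$.

Let $\psi$ be the product of the squared $g_j$--distances to the distinct components of the hypersurfaces $\gamma N$, $\gamma\in G$, each truncated by the same smooth increasing function. Then $\psi\geq0$ is smooth and invariant, and it vanishes on $N$. Distinct connected minimal hypersurfaces do not agree on an open set. So the second normal derivative of $\psi$ is non--negative on $N$, and positive somewhere on each component.

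In the metric $e^{s\psi}g_j$, the hypersurface $N$ is still minimal. Its second variation increases by a positive multiple of $s\int_N(\partial_\nu^2\psi)\phi^2$. By unique continuation, this term is positive for every non--zero Jacobi field $\phi$. Hence $N$ is non--degenerate for small $s>0$. For such $s$, the varifolds of all equivariant minimizers are close to $V_A$. So $e^{s\psi}g_j\in\mathcal O_k$.
\end{proof}

\begin{rem}
The restriction $n\leq6$ enters only through (F3) and (F4). For $n\geq7$, the results quoted there give smoothness outside a closed set of dimension at most $n-7$, and Lemma \ref{regularity} holds with this conclusion. In Lemma \ref{conclusion} one then uses the components of the regular part, each of which defines a stationary varifold. So Theorem \ref{thm1} holds in every dimension, with $\partial A_j$ smooth outside a closed set of dimension at most $n-7$.
\end{rem}

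\begin{thebibliography}{99}
\small
\bibitem{Ale} H. Alencar, Minimal hypersurfaces of $\mathbb R^{2m}$ invariant by $SO(m)\times SO(m)$, Trans. Amer. Math. Soc. 337 (1993).
\bibitem{BL} C. Bellettini, K. Leskas, Smooth approximations for constant-mean-curvature hypersurfaces with isolated singularities.
\bibitem{BZ} Y. Bi, J. Zhu, Curvature-free effects from volume growth and ends-counting and their applications, arXiv:2605.12403.
\bibitem{CMS} O. Chodosh, C. Mantoulidis, F. Schulze, Generic regularity for minimizing hypersurfaces in dimensions 9 and 10, arXiv:2302.02253.
\bibitem{CMSW} O. Chodosh, C. Mantoulidis, F. Schulze, Z. Wang, Generic regularity for minimizing hypersurfaces in dimension 11, arXiv:2506.12852.
\bibitem{Clark} D. C. Clark, A variant of the Lusternik--Schnirelman theory, Indiana Univ. Math. J. 22 (1972).
\bibitem{GG} P. Gaspar, M. Guaraco, The Allen--Cahn equation on closed manifolds, Calc. Var. PDE 57 (2018).
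\bibitem{Gho} N. Ghoussoub, \emph{Duality and Perturbation Methods in Critical Point Theory}, Cambridge Univ. Press, 1993.
\bibitem{Gua} M. Guaraco, Min--max for phase transitions and the existence of embedded minimal hypersurfaces, J. Differential Geom. 108 (2018).
\bibitem{HS} R. Hardt, L. Simon, Area minimizing hypersurfaces with isolated singularities, J. Reine Angew. Math. 362 (1985).
\bibitem{HT} J. Hutchinson, Y. Tonegawa, Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory, Calc. Var. PDE 10 (2000).
\bibitem{Kap} N. Kapouleas, Doubling and desingularization constructions for minimal surfaces, in \emph{Surveys in Geometric Analysis and Relativity}, 2011.
\bibitem{Ket} D. Ketover, Equivariant min-max theory, arXiv:1612.08692.
\bibitem{Law} H. B. Lawson, Complete minimal surfaces in $S^3$, Ann. of Math. 92 (1970).
\bibitem{LS} A. Lazer, S. Solimini, Nontrivial solutions of operator equations and Morse indices of critical points of min-max type, Nonlinear Anal. 12 (1988).
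\bibitem{Les} K. Leskas, Smooth approximation of one--sided minimizing CMC hypersurfaces with isolated singularities, arXiv:2611.34080.
\bibitem{Liu} Z. Liu, Stationary one-sided area-minimizing hypersurfaces with isolated singularities, arXiv:1904.02289.
\bibitem{Maggi} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge Univ. Press, 2012.
\bibitem{MP} A. Marino, G. Prodi, Metodi perturbativi nella teoria di Morse, Boll. Un. Mat. Ital. 11 (1975).
\bibitem{MNS} F. C. Marques, A. Neves, A. Song, Equidistribution of minimal hypersurfaces for generic metrics, Invent. Math. 216 (2019).
\bibitem{Mod} L. Modica, The gradient theory of phase transitions and the minimal interface criterion, Arch. Rational Mech. Anal. 98 (1987).
\bibitem{Loj} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math. 118 (1983).
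\bibitem{Simon} L. Simon, \emph{Lectures on Geometric Measure Theory}, Australian National University, 1983.
\bibitem{Smale} N. Smale, Generic regularity of homologically area minimizing hypersurfaces in eight dimensional manifolds, Comm. Anal. Geom. 1 (1993).
\bibitem{SZ} A. Song, X. Zhou, Generic scarring for minimal hypersurfaces along stable hypersurfaces, Geom. Funct. Anal. 31 (2021).
\bibitem{Struwe} M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, Acta Math. 160 (1988).
\bibitem{Ton} Y. Tonegawa, On stable critical points for a singular perturbation problem, Comm. Anal. Geom. 13 (2005).
\bibitem{TW} Y. Tonegawa, N. Wickramasekera, Stable phase interfaces in the van der Waals--Cahn--Hilliard theory, J. Reine Angew. Math. 668 (2012).
\bibitem{Wang} Z. Wang, Mean convex smoothing of mean convex cones, arXiv:2202.07851.
\bibitem{White} B. White, Stratification of minimal surfaces, mean curvature flows, and harmonic maps, J. Reine Angew. Math. 488 (1997).
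\bibitem{Wic} N. Wickramasekera, A general regularity theory for stable codimension 1 integral varifolds, Ann. of Math. 179 (2014).
\end{thebibliography}

\end{document}
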